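\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist{noitemsep,topsep=2pt}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Holant}{\operatorname{Holant}}
\newcommand{\CSP}{\operatorname{\#CSP}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathfrak i}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\sT}{\mathscr T}
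\newcommand{\sP}{\mathscr P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title{\bf From Odd-Arity Holant Straight to \#CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Fu and Shao classified the real-valued Boolean Holant problems that contain a nonzero signature of odd arity. Their hardness proof invokes the dichotomies for $\CSP$, $\CSP_2$ and $\Holant^c$, and establishes one more for $\CSP_k$ with disequality. We give a short proof of the same theorem in which the only hardness result quoted is the Boolean $\CSP$ dichotomy. The main tool is a gadget that computes a third multiplicative derivative. It shows that the affine-transformable and local-affine cases arise from the characters of $\ZZ$ and $\ZZ_2^2$. Our arity reduction also yields, in one paragraph, their theorem on the preservation of multipartite entanglement.
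\end{abstract}

\section{Introduction}

\subsection{Holant problems}
A \emph{signature} of arity $n\geqslant1$ is a function $f:\ZZ_2^n\to\mathbb C$. Fix a set $\F$ of signatures. An instance of $\Holant(\F)$ is a multigraph $(V,E)$ in which each vertex $v$ carries some $f_v\in\F$, with its variables matched to the edge ends at $v$. The task is to compute
\[
\sum_{x\in\ZZ_2^E}\ \prod_{v\in V}f_v(x|_{E(v)}).
\]
The problem $\CSP(\F)$ asks for the same kind of sum, but a variable may occur any number of times instead of exactly twice. As usual, weights are algebraic numbers, and ``real'' means real algebraic throughout. We take $\F$ to be finite; infinite sets are covered by the remark at the end.

\subsection{Existing dichotomies and their proofs}
Cai, Lu and Xia classified Boolean $\CSP$ with complex weights \cite{CLX14}. They later classified $\CSP_2$, where each variable occurs an even number of times, and real $\Holant^c$, where variables can be pinned to $0$ and $1$ \cite{CLX18}. Backens extended the last result to complex weights \cite{Backens}.

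Cai, Fu and Shao \cite{CFS} replaced the two pins by one arbitrary nonzero signature of odd arity. Their proof uses all three of these dichotomies. It also needs a fourth, for $\CSP_k$ with disequality, which they prove by induction on $k$ and a case analysis of supports of dimension at most three.

Later work has widened the scope. The full real dichotomy of Shao and Cai \cite{SC} takes the odd-arity theorem as an input. Meng, Wang, Xia and Zheng \cite{MWXZ} treat odd arity with complex weights, by combining the methods of \cite{CFS,Backens} with a classification of weighted Eulerian orientations. Recent preprints cover conjugate-closed sets \cite{GST}, all complex Boolean sets \cite{LMW}, and, with a criterion of a different form, every finite domain \cite{Zhou}. These arguments are much longer than the one below. The preprint \cite{RE} approaches the Holant dichotomy through reflected entropy and also uses range projections and cumulants; we have not made a detailed comparison with it.

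\subsection{Our results}
We give new proofs of two theorems of \cite{CFS}. Let $\sT$ be the set of tensor products of unary and binary signatures. The classes $\sP,\sA,\sL$ and transformability are recalled in Section~\ref{sec:tractable}.

\begin{theorem}[Cai, Fu and Shao]\label{thm:main}
Let $\F$ be a set of real signatures with a nonzero member of odd arity. If $\F\subseteq\sT$, or if $\F$ is $\sP$-, $\sA$- or $\sL$-transformable, then $\Holant(\F)$ is computable in polynomial time. In all other cases it is {\rm\#P}-hard.
\end{theorem}

Write $f_i^b$ for $f$ with $x_i$ pinned to $b$. Viewed as a state of $n$ qubits, $f$ has multipartite entanglement exactly when $f\notin\sT$.

\begin{theorem}[Cai, Fu and Shao]\label{thm:ent}
Let $f\notin\sT$ be a complex signature of arity $n\geqslant4$ with $f(0^n)\ne0$. Then some $f_i^b$ is not in $\sT$, unless $\supp f\subseteq\{0^n,1^n\}$, or $n=4$ and $\supp f\subseteq\{0000,0011,1100,1111\}$ after permuting the variables.
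\end{theorem}

From the literature we take only holographic transformations, the known algorithms (Theorem~\ref{thm:easy}) and the $\CSP$ dichotomy (Theorem~\ref{thm:csp}). All three are also assumed in \cite{CFS}. We do not use the dichotomies for $\CSP_2$, $\CSP_k$ or $\Holant^c$, or unique prime factorization of signatures.

Several ingredients are borrowed, although we prove what we need of them. The plan of descending to a unary signature, then to a ternary one, and then realizing an equality is that of \cite{CFS}. So is the use of mating and first order orthogonality. The logarithm in Section~\ref{sec:ent} is the \emph{nilpotential} of Mandilara, Akulin, Smilga and Viola \cite{MASV}. The factorization lemma is due to Lin and Wang \cite{LW}. Embedding $\CSP$ through pointwise products such as $f^2$ and $|f|^2$ goes back to \cite{CLX18,EO}. The description of affine signatures by third derivatives is standard in higher-order Fourier analysis \cite{TZ,AD}. To our knowledge, the new steps are the cube gadget with its charges (Lemma~\ref{lem:cube}) and the reduction of every case to one condition on a space of $2\times2$ matrices (Lemmas~\ref{lem:good}--\ref{lem:step}).

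Section~\ref{sec:ent} proves Theorem~\ref{thm:ent}, using a lemma that we need again later. Section~\ref{sec:prelim} collects preliminaries. The proof of Theorem~\ref{thm:main} is outlined in Section~\ref{sec:outline} and carried out in Section~\ref{sec:proof}.

\section{Multipartite Entanglement under Pinning}\label{sec:ent}

\subsection{The logarithm of a signature}
Let $\delta_z$ be the indicator function of $z\in\ZZ_2^n$, let $\bar z$ be the complement of $z$, and let $e_i$ be the $i$th unit vector. Put $\Delta_0=(1,0)$ and $\Delta_1=(0,1)$. Note that $\sT$ is closed under contracting a variable with a unary signature, and in particular under pinning.

\begin{lemma}\label{lem:log}
Let $f$ have arity $n$, and let $f(z)\ne0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $n\geqslant3$, $f\in\sT$ and $c\ne0$, then $f+c\,\delta_{\bar z}\notin\sT$.
\item If $n\geqslant4$, $f\notin\sT$ and $f_i^{z_i}\in\sT$ for all $i$, then $f=g+c\,\delta_{\bar z}$ with $g\in\sT$ and $c\ne0$.
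\end{enumerate}
\end{lemma}
\begin{proof}
After flipping variables and scaling, $z=0^n$ and $f(z)=1$. In the ring $\mathbb C[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$, where the series for $\log$ and $\exp$ terminate, write
\[
\log\Big(\sum_x f(x)\,t_1^{x_1}\cdots t_n^{x_n}\Big)=\sum_{\emptyset\ne S\subseteq[n]}k_S\prod_{i\in S}t_i .
\]
Call $S$ \emph{active} if $|S|\geqslant2$ and $k_S\ne0$. The logarithm turns tensor products into sums of polynomials in disjoint sets of variables, and the exponential reverses this. Hence $f\in\sT$ if and only if the active sets are disjoint pairs.

Adding $c\,\delta_{1^n}$ to $f$ multiplies its polynomial by $1+c\,t_1\cdots t_n$. This adds $c$ to $k_{[n]}$ and changes no other $k_S$, which proves (a).

Pinning $x_i$ to $0$ sets $t_i=0$. So in (b), the active sets avoiding any one index are disjoint pairs. Every set other than $[n]$ avoids some index. Two overlapping pairs also avoid a common index, since $n\geqslant4$. Thus the active sets other than $[n]$ are disjoint pairs. With $c=k_{[n]}$ we get $g=f-c\,\delta_{1^n}\in\sT$, and $c\neq0$ because $f\notin\sT$.
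\end{proof}

\subsection{The proof of Theorem~\ref{thm:ent}}
Suppose that every $f_i^b$ is in $\sT$. Lemma~\ref{lem:log}(b) gives $f=g+c\,\delta_{1^n}$ with $g\in\sT$ and $c\neq 0$. Since $f_i^1=g_i^1+c\,\delta_{1^{n-1}}$ is in $\sT$, part (a) forces $g(e_i)=0$ for all $i$. Up to a scalar, $g$ is therefore a tensor product of copies of $\Delta_0$ and of binary signatures $\diag(1,d)$ with $d\ne0$. For $n=4$ this gives the stated support. For $n\geqslant5$ there is no such binary factor, since pinning its two variables to $1$ would turn $f$ into a signature outside $\sT$, again by (a). So $\supp f\subseteq\{0^n,1^n\}$. \qed

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}
We identify binary signatures with $2\times2$ matrices, and write
\[
I=\mat1001,\qquad X=\mat0110,\qquad Z=\mat100{-1},\qquad J=\mat01{-1}0 .
\]
Orthogonal matrices are always real. A $2\times2$ orthogonal matrix is either a rotation, which lies in $\spn\{I,J\}$, or a \emph{reflection}, which is symmetric and has trace zero.

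A nonzero signature is \emph{irreducible} if it is not a tensor product of two signatures on complementary sets of variables. A real signature that factors has real factors. For a real $f$ of arity $n\geqslant3$, its \emph{slices} are the matrices obtained by fixing $x_3,\dots,x_n$. Their real span is the \emph{slice space} $U(f)$, with inner product $\tr(A\tp B)$. If $f$ is irreducible, then $\dim U(f)\geqslant2$.

\subsection{Holographic transformation}
For an invertible $2\times2$ matrix $K$, write $Kf=K^{\otimes n}f$ and $K\F=\{Kf:f\in\F\}$. The value of an instance is unchanged if each $f_v$ is replaced by $Kf_v$ and the binary signature $(KK\tp)^{-1}$ is inserted on every edge \cite{Valiant}. We call $(KK\tp)^{-1}$ the \emph{edge signature}. For orthogonal $K$ it is $I$.

\subsection{Gadgets, factorization and interpolation}
From now on $\F$ is real. A real signature $g$ is \emph{available} if
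\[
\Holant(\F\cup\HH\cup\{g\})\leqslant_T\Holant(\F\cup\HH)
\]
for every finite set $\HH$ of real signatures. Any finite number of available signatures can thus be used together. Members of $\F$ are available, and so are real multiples of available signatures and gadgets built from them. One such gadget is \emph{mating}: if $M$ is the matrix of $f$ for a split of its variables into rows and columns, then joining two copies along the column variables gives $MM\tp$. For orthogonal $Q$, the signature $g$ is available from $\F$ if and only if $Qg$ is available from $Q\F$.

\begin{lemma}\label{lem:tools}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item If $g,h$ are real and nonzero and $g\otimes h$ is available, then so is $g$.
\item Let $P_0,P_1$ be orthogonal projections with $P_0P_1=0$. If $M=\lambda_0P_0+\lambda_1P_1$ is available and $\lambda_0>\lambda_1>0$, then so is $\mu_0P_0+\mu_1P_1$ for all real $\mu_0,\mu_1$.
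\item The inverse of an available invertible $2\times2$ matrix is available.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We follow \cite{LW}. Mating along the variables of $h$ gives $\|h\|^2\,g\otimes g$. This lets us evaluate the instances that use $g$ an even number of times. If all other instances have value zero, we are done. Otherwise fix one of them with a nonzero value. To evaluate an instance that uses $g$ an odd number of times, take its disjoint union with the fixed one and divide.

(b) An instance with $m$ copies of $\mu_0P_0+\mu_1P_1$ has value $\sum_{k=0}^m c_k\mu_0^k\mu_1^{m-k}$, where the $c_k$ do not depend on $\mu_0,\mu_1$. Substituting $M^j$ for these copies, for $j=1,\dots,m+1$, gives a Vandermonde system for the $c_k$. Its nodes $\lambda_0^k\lambda_1^{m-k}$ are distinct and nonzero.

(c) We have $M^{-1}=(M\tp M)^{-1}M\tp$, and either $M\tp M$ is scalar or (b) applies to it.
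\end{proof}

\subsection{Tractable signatures}\label{sec:tractable}
Let $\ii^2=-1$ and $\alpha=(1+\ii)/\sqrt2$. In exponents, bits are read as the integers $0$ and $1$.

\begin{definition}
The class $\sP$ consists of the pointwise products of unary functions, binary equalities and binary disequalities. The class $\sA$ consists of the signatures that vanish outside an affine subspace of $\ZZ_2^n$ and on it equal
\[
\lambda\,\ii^{\sum_j a_jx_j}(-1)^{\sum_{j<k}b_{jk}x_jx_k}\qquad(\lambda\in\mathbb C,\ a_j,b_{jk}\in\ZZ).
\]
The class $\sL$ consists of the $f$ such that $\alpha^{\sum_i\sigma_ix_i}f(x)$ is in $\sA$ for every $\sigma\in\supp f$. The set $\F$ is \emph{$\mathscr C$-transformable} if, for some invertible $K$, the class $\mathscr C$ contains $K\F$ and the edge signature $(KK\tp)^{-1}$.
\end{definition}

\begin{theorem}[\cite{CLX11,CLX14,CLX18}]\label{thm:easy}
If $\F\subseteq\sT$, or $\F$ is $\sP$-, $\sA$- or $\sL$-transformable, then $\Holant(\F)$ is computable in polynomial time.
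\end{theorem}

Suppose that $\supp f=\sigma+V$ for a linear subspace $V$. For $u\in V$, define $D_uf(x)=f(x+u)/f(x)$ on the support. These operators commute and respect pointwise products, and
\begin{equation}\label{eq:third}
D_{u_1}D_{u_2}D_{u_3}f(\sigma)=\prod_{S\subseteq[3]}f\Big(\sigma+\sum_{j\in S}u_j\Big)^{(-1)^{|S|+1}} .
\end{equation}
Call a coordinate $i$ \emph{full} if $u_1,u_2,u_3$ all have a $1$ there. For any $\zeta\ne0$, formula \eqref{eq:third} gives
\begin{equation}\label{eq:unary}
\big(D_{u_1}D_{u_2}D_{u_3}\,\zeta^{x_i}\big)(\sigma)=
\begin{cases}
\zeta^{4}&\text{if $i$ is full and }\sigma_i=0,\\
\zeta^{-4}&\text{if $i$ is full and }\sigma_i=1,\\
1&\text{if $i$ is not full.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:affine}
Let $\supp f=\sigma+V$. Then $f\in\sA$ if and only if $D_uD_vD_wf(\sigma)=1$ for all $u,v,w\in V$.
\end{lemma}
\begin{proof}
The third derivatives of $\ii^{x_j}$ equal $1$ by \eqref{eq:unary}. So do those of $(-1)^{x_jx_k}$, whose exponent is quadratic over $\ZZ_2$. This proves necessity.

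For sufficiency, apply the identity $D_uh(\sigma+d)=D_{u+d}h(\sigma)/D_dh(\sigma)$ to $h=D_vD_wf$. It shows that the third derivatives equal $1$ on the whole support. Parametrize the support by free coordinates, say $x_1,\dots,x_r$. By M\"obius inversion $f=\prod_{S\subseteq[r]}c_S^{\prod_{j\in S}x_j}$ there, where $c_S$ is the derivative at the origin of $\ZZ_2^r$ in the directions $e_j$, $j\in S$. Hence $c_S=1$ for $|S|\geqslant3$. The identity $D_uD_uh=(D_uh)^{-2}$ gives $c_S^2=1$ for $|S|=2$ and $c_S^4=1$ for $|S|=1$.
\end{proof}

\subsection{The known hardness result}
\begin{theorem}[\cite{CLX14}]\label{thm:csp}
If a finite set $\HH$ of complex signatures is contained in neither $\sP$ nor $\sA$, then $\CSP(\HH)$ is {\rm\#P}-hard.
\end{theorem}

\section{Proof Outline for Theorem~\ref{thm:main}}\label{sec:outline}

\begin{definition}
A \emph{copier} is a signature of arity four with matrix $\Pi_R=I\otimes I+R\otimes R$, where $R$ is a reflection or $\pm J$.
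\end{definition}

For example, $\Pi_Z$ is twice the equality of arity four. The proof has two independent halves.

\begin{theorem}\label{thm:copier}
If $\F\not\subseteq\sT$ and $\F$ has a nonzero member of odd arity, then a copier is available.
\end{theorem}

\begin{theorem}\label{thm:dich}
If a copier is available, then $\Holant(\F)$ is {\rm\#P}-hard or $\F$ is $\sP$-, $\sA$- or $\sL$-transformable.
\end{theorem}

Together with Theorem~\ref{thm:easy}, these two statements give Theorem~\ref{thm:main}.

For the first, we look for a slice space spanned by two orthogonal matrices. An orthogonal transformation $Q$ preserves $\sT$ and sends $\Pi_R$ to $\Pi_{QRQ\tp}$, so we may apply one to $\F$ at any point of the search.

For the second, a copier lets a variable occur many times, provided that its occurrences can be paired off. Products of constraints with this property can be used freely in $\CSP$. So either the problem is hard, or all these products lie in $\sP$, or all lie in $\sA$. A product of four factors settles the case of $\sP$, and products of eight factors settle the case of $\sA$.

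\section{Full Proof}\label{sec:proof}

\subsection{Slice spaces and odd arity}
Call a space of real $2\times2$ matrices \emph{good} if it has dimension two and is spanned by orthogonal matrices. Examples are the diagonal matrices $\spn\{I,Z\}$, the antidiagonal matrices $\spn\{X,J\}$, and the symmetric traceless matrices $\spn\{X,Z\}$.

\begin{lemma}\label{lem:good}
Let $f$ be available, and let $U(f)$ have an orthonormal basis $A,B$. Then
\begin{equation}\label{eq:proj}
A(x_1,x_2)A(x_3,x_4)+B(x_1,x_2)B(x_3,x_4)
\end{equation}
is available. If $U(f)$ is good, then a copier is available.
\end{lemma}
\begin{proof}
Mating along all variables but the first two gives a positive semidefinite $4\times4$ matrix with range $U(f)$. Either it is a multiple of the projection \eqref{eq:proj} onto $U(f)$, or Lemma~\ref{lem:tools}(b) yields this projection.

If $U(f)$ is good, write $U(f)=\spn\{Q,RQ\}$ with $Q$ and $R$ orthogonal. If $R$ is a rotation we may replace it by $J$. Now $\tr R=0$, so $Q/\sqrt2$ and $RQ/\sqrt2$ form an orthonormal basis. With rows $(x_1,x_3)$ and columns $(x_2,x_4)$, the matrix of \eqref{eq:proj} is $\frac12\Pi_R(Q\otimes Q)$. Since $R\otimes R$ is a symmetric involution, mating this matrix gives $\frac14\Pi_R^2=\frac12\Pi_R$.
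\end{proof}

\begin{lemma}\label{lem:odd}
If $\F$ has a nonzero member of odd arity, then a nonzero unary signature or a copier is available.
\end{lemma}
\begin{proof}
Take a nonzero available $f$ of least odd arity $n$, and suppose $n\geqslant3$. Then $f$ is irreducible by Lemma~\ref{lem:tools}(a), and joining any two of its variables gives zero. In particular, its slices are traceless. They are also symmetric: with $x_4,\dots,x_n$ fixed, the loops on $x_1,x_3$ and on $x_2,x_3$ give
\[
f(010)=-f(111)=f(100),\qquad f(011)=-f(000)=f(101).
\]
So $U(f)=\spn\{X,Z\}$, and Lemma~\ref{lem:good} applies.
\end{proof}

\subsection{Realizing a copier: the base case}

\begin{lemma}\label{lem:three}
If an irreducible ternary signature $f$ is available, then so is a copier.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:good} it suffices to reach a good slice space. The slices $A=f_3^0$ and $B=f_3^1$ form a basis of $U=U(f)$. Mating along two of the three variables gives
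\[
AA\tp+BB\tp,\qquad A\tp A+B\tp B,\qquad\text{and the Gram matrix of }A,B.
\]
These three matrices have the same trace. They are positive definite because $f$ is irreducible.

\medskip\noindent\textbf{Case 1: all three are scalar.}
Scale $f$ so that they equal $I$. We claim that $U$ is good. Goodness is unaffected by multiplying $U$ on either side by an orthogonal matrix. So, by the singular value decomposition, we may check it when $A=\diag(s,t)$ with $s,t\geqslant0$. Then $s^2+t^2=1$ and $BB\tp=B\tp B=\diag(t^2,s^2)$. If $s=t$, then $\sqrt2A$ and $\sqrt2B$ are orthogonal. If $s\neq t$, then $B$ is diagonal, because it commutes with $BB\tp=B\tp B$. In that case $U$ is the space of diagonal matrices.

\medskip\noindent\textbf{Case 2: one of them is not scalar.}
After an orthogonal transformation of $\F$, it is diagonal. By Lemma~\ref{lem:tools}, all diagonal matrices are available, and so are $\Delta_0$ and $\Delta_1$. We may replace $U$ by $MUM'$ for available invertible $M,M'$, by attaching them to $x_1$ and $x_2$. We may also transpose $U$. We first show that these moves make $U$ good or bring it to the form
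\begin{equation}\label{eq:normal}
U=\spn\{I,N\}\quad\text{with $N$ antidiagonal.}
\end{equation}

\begin{itemize}
\item \emph{No two points of $\supp f$ are at Hamming distance one.} If the support contains a complementary pair, then it contains nothing else, and $U$ is good. Otherwise all its points have the same parity, and there are at least three of them by irreducibility. So one slice is diagonal, the other is antidiagonal, and at least one is invertible. That slice is available by pinning, and multiplying by its inverse gives \eqref{eq:normal}.

\item \emph{Two points of $\supp f$ are at distance one.} Pinning gives a unary signature with two nonzero entries, and diagonal matrices turn it into any unary signature. Hence every matrix in $U$ is available, and this remains true after each move.

One of $A$, $B$, $A+B$ is invertible. Otherwise $A=pq\tp$ and $B=p'(q')\tp$ with $0=\det(A+B)=\det[p,p']\det[q,q']$, and $f$ would have a unary factor. Multiplying by the inverse, we get $U=\spn\{I,N\}$ with $N=\mat abc{-a}$. We are done if $a=0$ or $b=c=0$. So, transposing if necessary, assume $ab\ne0$.

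Let $v=(0,1)\tp$. Since $N^2$ is scalar, $S^{-1}NS$ is antidiagonal for both
\[
S=[v,Nv]=\mat0b1{-a}\qquad\text{and}\qquad S=[Nv,v]=\mat b0{-a}1 .
\]
If $c\ne0$, the first has the same zero pattern as $N-aI$. If $c=0$, the second has the same zero pattern as $(N+2aI)\tp$. Two matrices with exactly three nonzero entries, in the same positions, differ by row and column scalings. So one choice of $S$ is available, and conjugating by it gives \eqref{eq:normal}.
\end{itemize}

Now assume \eqref{eq:normal}. If $N$ has two nonzero entries, a diagonal conjugation makes their absolute values equal, and then $U$ is good.

Otherwise, after transposing if necessary, $U$ is spanned by $W_0=I$ and $W_1=\mat0100$. Take the projection \eqref{eq:proj} onto $U$, pin $x_3$ to $0$, and attach $\diag(2,1)$ to $x_4$. This gives the ternary signature $w$ with slices $W_0,W_1$, which is the indicator of $\{000,110,011\}$. As in \cite{CLX11,Backens}, we join three copies in a triangle. The resulting signature has slices
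\[
\sum_{j,k\in\ZZ_2}w(j,y,k)\,W_jW_k\tp=
\begin{cases}
I&\text{for }y=0,\\
W_1+W_1\tp=X&\text{for }y=1,
\end{cases}
\]
and these span a good space.
\end{proof}

\subsection{Realizing a copier: the induction step}

\begin{lemma}\label{lem:step}
If $\F\not\subseteq\sT$ and a nonzero unary signature is available, then so is a copier.
\end{lemma}
\begin{proof}
After an orthogonal transformation, $\Delta_0$ is available. Take an available $f\notin\sT$ of least arity $n$. It is irreducible by Lemma~\ref{lem:tools}(a). By Lemma~\ref{lem:three} we may assume $n\geqslant4$.

Let $z$ be a point of least Hamming weight in $\supp f$. If $z\ne0^n$, pin to $0$ every $x_i$ with $z_i=0$. What remains is a nonzero multiple of a tensor power of $\Delta_1$, so $\Delta_1$ is available. In either case we can pin each $x_i$ to $z_i$. By minimality and Lemma~\ref{lem:log}(b),
\[
f=g+c\,\delta_{\bar z},\qquad g\in\sT,\quad c\ne0 .
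\]

Fix $i$, and let $z'$ be $z$ without its $i$th bit. Pinning the variables other than $x_i$ to $z'$ gives an available unary signature $a$. Attaching $a$ to the variable $x_i$ of $f$ gives an available signature
\[
g'+c\,f(z+e_i)\,\delta_{\overline{z'}},\qquad\text{where } g'\in\sT\text{ and } g'(z')=a(0)^2+a(1)^2>0 .
\]
It has arity $n-1\geqslant3$ and lies in $\sT$ by minimality. Lemma~\ref{lem:log}(a) now shows that $f(z+e_i)=0$. Hence $g(z+e_i)=0$ for every $i$.

The signature $g$ has a tensor factor on two variables, say $x_1,x_2$ (combine two unary factors if necessary). This factor vanishes at both neighbours of $(z_1,z_2)$. So $x_1+x_2=z_1+z_2$ on $\supp g$, and the same equation holds at $\bar z$. The slices of $f$ are therefore all diagonal or all antidiagonal. Since $\dim U(f)\geqslant2$, the space $U(f)$ is good, and Lemma~\ref{lem:good} applies.
\end{proof}

Lemmas~\ref{lem:odd} and~\ref{lem:step} prove Theorem~\ref{thm:copier}.

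\subsection{The proof of Theorem~\ref{thm:dich}}\label{sec:dich}
Let $\Pi_R$ be available. We choose a transformation $K$ and a bit $\eps$ as follows.
\begin{itemize}
\item If $R$ is a reflection, take $K$ orthogonal with $KRK\tp=Z$, and put $\eps=0$.
\item If $R=\pm J$, take $K=\frac1{\sqrt2}\mat1{-\ii}1{\ii}$, and put $\eps=1$. Here $KK\tp=X$, $KJK\tp=\ii J$ and $\overline K=XK$.
\end{itemize}
Let $\G=K\F$. In both cases the edge signature is $X^\eps$, so the two ends of an edge carry values $a$ and $a+\eps$. The copier becomes $I\otimes I+Z\otimes Z$ or $X\otimes X-J\otimes J$, which is twice the indicator of the two tuples $(a,a+\eps,a+\eps,a)$. Finally, since $\F$ is real,
\begin{equation}\label{eq:conj}
\overline{f(x_1,\dots,x_n)}=f(x_1+\eps,\dots,x_n+\eps)\qquad\text{for all }f\in\G .
\end{equation}

A \emph{literal} is $\xi$ or $\xi+\eps$, where $\xi$ is a Boolean variable. Consider a finite product of members of $\G$ applied to literals. Call it \emph{balanced} if the occurrences of literals can be split into pairs of the form $\xi,\ \xi+\eps$. Let $\B$ be the set of functions defined by balanced products, with unused variables allowed. By \eqref{eq:conj}, conjugating a factor just adds $\eps$ to its literals. For example, $|f|^2\in\B$ for every $f\in\G$.

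\begin{lemma}\label{lem:balanced}
$\Holant(\F)$ is {\rm\#P}-hard unless $\B\subseteq\sP$ or $\B\subseteq\sA$.
\end{lemma}
\begin{proof}
Let $E_m$ be the indicator of the two tuples consisting of $m$ copies of $a$ followed by $m$ copies of $a+\eps$. The copier supplies $E_2$. Joining a variable in the first half of $E_m$ to one in the second half of $E_2$ gives $E_{m+1}$. A loop between the two halves of $E_2$ gives $E_1$.

Suppose $g,h\in\B$ with $g\notin\sP$ and $h\notin\sA$. Expanding the constraints of an instance of $\CSP(\{g,h\})$ gives a balanced product. Represent each variable with $m\geqslant1$ pairs of occurrences by a vertex $E_m$; each unused variable contributes a factor $2$. This reduces $\CSP(\{g,h\})$ to $\Holant(\F)$, and Theorem~\ref{thm:csp} applies.
\end{proof}

\begin{lemma}\label{lem:product}
If $\B\subseteq\sP$, then $\F$ is $\sP$-transformable.
\end{lemma}
\begin{proof}
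Since $X^\eps\in\sP$, it suffices to show that every nonzero $f\in\G$ is in $\sP$. We know that $|f|^2\in\sP$. So the variables split into blocks such that $\supp f$ is a Cartesian product, with one point or one complementary pair for each block. Write $f=f(x,y)$, where $x$ is one block and $y$ is the rest. The product
\[
f(x,y)\,\overline{f(x',y)}\,\overline{f(x,y')}\,f(x',y')
\]
is balanced. It is therefore in $\sP$, and on its support it agrees with a product of unary functions. Fix $(x',y')\in\supp f$. For $(x,y)\in\supp f$ all four factors are nonzero, and solving for the first expresses $f(x,y)$ as a function of $x$ times a function of $y$. Thus every block splits off as a tensor factor. Each factor is supported within a complementary pair, and so lies in $\sP$.
\end{proof}

From now on assume $\B\subseteq\sA$. For each nonzero $f\in\G$ we have $|f|^2\in\sA$, so $\supp f$ is affine and $|f|$ is constant on it. After positive rescalings, $|f|=1$ on the support, and thus $\overline f=1/f$ there.

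A \emph{cube} is a tuple $\kappa=(f;\sigma;u_1,u_2,u_3)$, where $f\in\G$, $\supp f=\sigma+V$ and $u_1,u_2,u_3\in V$. The directions $u_j$ need not be independent. Let $s(\kappa)$ and $t(\kappa)$ count the full coordinates $i$ with $\sigma_i=0$ and $\sigma_i=1$, respectively. Define the \emph{phase} and the \emph{charge} of $\kappa$ by
\[
p(\kappa)=D_{u_1}D_{u_2}D_{u_3}f(\sigma),\qquad
\gamma(\kappa)=
\begin{cases}
(s,t)\bmod 2\ \in\ZZ_2^2&\text{if }\eps=0,\\
s-t\ \in\ZZ&\text{if }\eps=1.
\end{cases}
\]
Replacing $\sigma$ by $\sigma+u_1$ inverts $p$ and exchanges $s$ and $t$.

\begin{lemma}[Cube gadget]\label{lem:cube}
If $\gamma(\kappa_1)+\dots+\gamma(\kappa_m)=0$, then $p(\kappa_1)\cdots p(\kappa_m)=1$.
\end{lemma}
\begin{proof}
Introduce literals $\xi_{b,S}$ for $b\in\ZZ_2$ and $S\subseteq[3]$. If $\eps=0$, they are sixteen distinct variables. If $\eps=1$, the $\xi_{0,S}$ are eight distinct variables and $\xi_{1,S}=\xi_{0,S}+1$. For a cube $\kappa=(f;\sigma;u_1,u_2,u_3)$, let $C_i=\{j:(u_j)_i=1\}$ and put
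\[
g_\kappa=\prod_{|S|\text{ odd}}f(\xi^S)\prod_{|S|\text{ even}}\overline{f(\xi^S)},
\qquad\text{where }\ \xi^S=\big(\xi_{\sigma_i,\,C_i\cap S}\big)_i .
\]
Let $g=g_{\kappa_1}\cdots g_{\kappa_m}$, with all factors on the same variables.

We claim that $g$ is balanced. Consider the eight literals placed in position $i$ by the factors of $g_\kappa$. If $i$ is not full, choose $j\in[3]\setminus C_i$. For each $S$ not containing $j$, the tuples $\xi^S$ and $\xi^{S\cup\{j\}}$ agree in position $i$, and exactly one of the two factors is conjugated. So these eight literals pair off. If $i$ is full, they form a list $L_{\sigma_i}$ that depends only on $\sigma_i$. The list $L_b$ pairs off with $L_{b+\eps}$. Total charge zero says that $L_0$ and $L_1$ each occur an even number of times if $\eps=0$, and equally often if $\eps=1$. This proves the claim, and so $g\in\sA$.

For $y\in\ZZ_2^3$, let $\xi(y)$ be the assignment $\xi_{b,S}=b+\sum_{j\in S}y_j$. It sends $\xi^S$ to $\sigma+\sum_{j\in S}y_ju_j$. By \eqref{eq:third},
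\[
g_\kappa(\xi(y))=D_{y_1u_1}D_{y_2u_2}D_{y_3u_3}f(\sigma)=p(\kappa)^{y_1y_2y_3}.
\]
Thus $y\mapsto\xi(y)$ is an affine map into $\supp g$. The third derivative of $g$ at $\xi(0)$ in the directions $\xi(e_j)-\xi(0)$ is $p(\kappa_1)\cdots p(\kappa_m)$, and it equals $1$ by Lemma~\ref{lem:affine}.
\end{proof}

\begin{lemma}\label{lem:character}
If $\B\subseteq\sA$, then $\F$ is $\sA$- or $\sL$-transformable.
\end{lemma}
\begin{proof}
The negative of a charge is a charge, so the sums of charges form a subgroup of $\ZZ$ or $\ZZ_2^2$. Two lists of cubes with the same total charge have the same product of phases: append a list of the opposite charge to both, and apply Lemma~\ref{lem:cube}. Hence $\gamma(\kappa)\mapsto p(\kappa)$ defines a character of this subgroup. Extend it to the whole group. In each case below, the conclusion follows from \eqref{eq:unary} and Lemma~\ref{lem:affine}.

Suppose $\eps=1$. Then $p=\lambda^{s-t}$ on all cubes, for a single $\lambda\neq0$. Choose $\zeta$ with $\zeta^4=\lambda^{-1}$. For each $f\in\G$, all third derivatives of $\zeta^{\sum_ix_i}f(x)$ equal $1$. So the further transformation $\diag(1,\zeta)$ takes $\G$ into $\sA$. The edge signature becomes $\zeta^{-1}X\in\sA$.

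Suppose $\eps=0$. Then one of four formulas holds on all cubes.
\begin{itemize}
\item $p=1$. Then $\G\subseteq\sA$, and the edge signature $I$ is in $\sA$.
\item $p=(-1)^{s+t}$. Since $\alpha^4=-1$, the transformation $\diag(1,\alpha)$ takes $\G$ into $\sA$. The edge signature becomes $\diag(1,-\ii)\in\sA$.
\item $p=(-1)^t$. For $f\in\G$ and $\sigma\in\supp f$, each third derivative of $\alpha^{\sum_i\sigma_ix_i}f(x)$ at $\sigma$ equals $(-1)^tp=1$. So $\G\subseteq\sL$, and the edge signature $I$ is in $\sL$.
\item $p=(-1)^s$. Replacing $\sigma$ by $\sigma+u_1$ shows that $p=(-1)^t$ as well, which is the previous case.\qedhere
\end{itemize}
\end{proof}

Lemmas~\ref{lem:balanced}, \ref{lem:product} and~\ref{lem:character} prove Theorem~\ref{thm:dich}, and with it Theorem~\ref{thm:main}.

\begin{remark}
For an infinite $\F$, hardness means that some finite subset is hard, and tractability means that all finite subsets are tractable. The proof covers this case too. The copier is obtained from at most two members of $\F$, and the functions $g,h$ in Lemma~\ref{lem:balanced} involve finitely many more. Nothing else in Section~\ref{sec:dich} uses finiteness.
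\end{remark}

\end{document}
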